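# Two Outcomes Are Enough: Synthetic Control under Unknown Spatial and Serial Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for the synthetic control method usually restrict how errors depend across units or over time. We show that a few outcome series can replace both restrictions. We take the errors to be Gaussian, with a covariance that is the product of three unknown and arbitrary matrices for units, periods and outcomes. Suppose there are $K$ outcomes, $N_0$ donors and $T_0$ pre-treatment periods. In large panels, the counterfactual can be estimated within a constant factor of an oracle that knows these matrices if and only if $K$ exceeds $\max(N_0/T_0,\,T_0/N_0)$ by a fixed margin. One outcome never suffices, and two suffice when the panel is roughly square. Our estimator uses weights common to all outcomes and also accommodates latent factors of unknown number and strength. When the mean consists of two-way fixed effects, it gives exact confidence intervals whose length has the oracle order.

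**Key words:** panel data, synthetic control method, multiple outcomes, separable covariance

**JEL classification codes:** C12, C13, C23

## 1 Introduction

The synthetic control method (SCM) imputes the missing untreated outcome of one unit from a weighted combination of donor units (Abadie et al., 2010). Applications often record several outcomes. Sun, Ben-Michael and Feller (2023) show that fitting one set of weights to $K$ outcomes can shrink bias bounds by a factor of $1/\sqrt K$. Their bounds assume that errors are independent across units, periods and outcomes. They leave correlated errors open, and conjecture that their rates would then need a form of stationarity.

Dependence creates a basic difficulty when only one unit is treated. Inference that compares units allows general serial correlation, but needs the units to be comparable. Inference that compares periods allows general spatial correlation, but needs the periods to be comparable (Alvarez et al., 2025). In state or district panels, neither may be credible.

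In this paper we show that multiple outcomes allow both kinds of dependence to be left unrestricted, and we determine how many outcomes this takes. We assume that the error covariance is separable across units, periods and outcomes. We impose no stationarity, exchangeability, sparsity or eigenvalue bounds. Let $n=N_0-1$ and $p=T_0-1$. We obtain three results.

1. If $K\le\max(n/p,p/n)$, the worst-case error of every estimator, relative to the oracle, diverges as the panel grows (Theorem 1). This always applies to a single outcome.
2. If $K$ exceeds this ratio by a fixed margin, one estimator comes within a constant factor of the oracle for every covariance. If the mean also contains latent factors, the estimator satisfies a doubly robust error bound with no condition on their smallest singular value (Theorem 2).
3. When the mean consists of fixed effects, the studentized estimator has a known finite-sample distribution. The resulting interval has oracle-order length (Theorem 3).

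With fixed $K$, the covariance matrices cannot be estimated consistently. Our argument does not need them to be. We show that a tilted likelihood recovers the unit covariance up to a constant factor in all but a small fraction of directions. We then show that regressing on held-out donors and periods removes the effect of the remaining directions.

**Related literature.** Common weights for several outcomes are studied by Sun et al. (2023) and Tian et al. (2023). Our estimator has the two-way form of synthetic difference-in-differences (Arkhangelsky et al., 2021), and our error bound follows their doubly robust logic. Chernozhukov et al. (2021) and Liu and Xu (2026) develop conformal inference across periods and across units, respectively. Separable models are used for imputation by Allen and Tibshirani (2010) and for multi-outcome causal panels by Ben-Michael et al. (2023). DellaVigna et al. (2025) use many outcomes to estimate a sparse spatial correlation in cross-sections.

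The closest technical work concerns maximum likelihood for separable covariances. Franks et al. (2026) and He and Cheng (2026) prove error bounds that are free of condition numbers. In our notation, the sharper of these requires a centered array and $K\ge C\max(n/p,p/n)$ for a sufficiently large constant $C$. Maximum likelihood cannot reach our threshold. Apart from special pairs of dimensions, the likelihood is unbounded when $K<n/p+p/n$ (Drton et al., 2021; Derksen and Makam, 2021).

The tilt we use is that of James and Stein (1961), which Gerard and Hoff (2015) extended to arrays as a right Haar prior. The resulting optimization is an instance of scaling with specified marginals (Franks, 2018; Hirai, 2022), and its convexity builds on Wiesel (2012). Our contributions are the analysis of this pilot down to the threshold with an unknown mean, and its conversion into a dimension-free guarantee for a single counterfactual.

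## 2 Preliminaries

We observe $K$ outcomes for $N=N_0+1$ units over $T=T_0+1$ periods. Unit 1 is treated in period $T$, with no interference or anticipation. The effects are $\tau_k=Y_{1Tk}(1)-Y_{1Tk}(0)$. We focus on $\tau_1$, since any outcome or linear index of outcomes can be placed first.

**Assumption 1.** *The untreated outcomes are*
$$Y_{itk}(0)=\alpha_{ik}+\beta_{tk}+L_{itk}+\varepsilon_{itk}.$$
*The terms $\alpha,\beta,L$ are fixed and unknown. The array $\varepsilon$ is centered Gaussian with*
$$\operatorname{Cov}(\varepsilon_{itk},\varepsilon_{jsl})=\Sigma_{ij}\Psi_{ts}\Omega_{kl},$$
*for unknown positive definite matrices $\Sigma,\Psi,\Omega$.*

The mean is that of Sun et al. (2023). The errors may have unit roots, arbitrary unit and period variances, and arbitrary spatial correlation. They may also contain any number of Gaussian factors that share the serial and cross-outcome covariance of the noise. By conditioning, $L,\Sigma,\Psi,\Omega$ may be random, and treatment may depend on them.

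We remove the fixed effects by subtracting one reference donor and the first period. This leaves $n$ donors and $p$ pre-treatment periods, and it preserves separability. From now on $Y,L,\Sigma,\Psi$ refer to the differenced data, with the treated unit listed last:
$$Y_k=\begin{pmatrix}X_k&b_k\\ a_k'&y_k\end{pmatrix},\qquad X_k\in\mathbb R^{n\times p}.$$
Collect the borders in $a\in\mathbb R^{p\times K}$, $b\in\mathbb R^{n\times K}$ and $y\in\mathbb R^K$. We use the donor block in two ways:
$$X\lambda=(X_1\lambda,\dots,X_K\lambda)\in\mathbb R^{n\times K}\quad(\lambda\in\mathbb R^p),\qquad \mathbf Xu=\sum_kX_ku_k\in\mathbb R^n\quad(u\in\mathbb R^{p\times K}).$$
Thus $\mathbf X$ is the concatenated $n\times pK$ matrix, and $\mathbf X'\gamma=(X_1'\gamma,\dots,X_K'\gamma)$. Norms and inner products are Euclidean or Frobenius unless marked otherwise.

Unit weights $\gamma$ and time weights $\lambda$ give the estimator
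$$\hat\tau(\gamma,\lambda)=y-b'\gamma-a'\lambda+(X\lambda)'\gamma .$$
On the original scale, both sets of weights sum to one. They may be negative.

Let $\Sigma=AA'$, $\Psi=BB'$ and $\Omega=\Gamma\Gamma'$ be lower triangular Cholesky factorizations. Write $\sigma_U$ and $\sigma_T$ for the last diagonal entries of $A$ and $B$. An oracle that knows $L,\Sigma,\Psi,\Omega$ predicts $y_1(0)$ from $(X,a,b)$ with root mean squared error
$$\sigma=\sqrt{\Omega_{11}}\;\sigma_U\sigma_T .$$
This is our benchmark. Under strong dependence it can be far smaller than the standard deviation of a single error.

## 3 Multiple Outcomes under Unknown Dependence: Limits

We first show that too few outcomes make the benchmark unattainable, even without latent factors. Define
$$\Delta=\min\left\{\Big(1-\frac{n}{Kp+1}\Big)_+,\ \Big(1-\frac{p}{Kn+1}\Big)_+\right\}.$$

**Theorem 1.** *Let $L=0$ and $\Omega=I$. For every estimator $\tilde\tau_1$ and every $r>0$,*
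$$\inf\ \Pr\big(|\tilde\tau_1-\tau_1|\le r\sigma\big)\le 2\Phi\big(r\sqrt\Delta\big)-1,$$
*where the infimum is over the fixed effects, the treatment effects, $\Sigma$ and $\Psi$.*

If $n>Kp$ or $p>Kn$, then $\Delta=0$ and no finite multiple of $\sigma$ can be guaranteed. With one outcome, the only other case is $n=p$, where the error is at least of order $\sigma\sqrt n$.

The bound simply counts observations. There are $Kp$ observations for $n$ unit weights, and $Kn$ observations for $p$ time weights. It is less clear that these two counts are sufficient, because each regression needs the covariance that the other is meant to supply.

## 4 Multiple Outcomes under Unknown Dependence: Estimation

**Assumption 2.** *For a fixed $\rho<1$, we have $\max(n/p,p/n)\le\rho K$.*

### 4.1 Measures of imbalance

We measure imbalance in a metric learned from a pilot block. Let $n_1=\lceil(1+\rho)n/2\rceil$ and $p_1=\lceil(1+\rho)p/2\rceil$. Let $V$ be the vectorized block of the first $n_1$ donors, the first $p_1$ periods and all outcomes. The ordering of donors is arbitrary but fixed in advance.

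For a $d\times d$ positive definite matrix $P=G'G$, with $G$ lower triangular, put
$$h(P)=\sum_{i=1}^d(d+1-2i)\log G_{ii}^2 .$$
The pilot minimizes
$$F(P_1,P_2,P_3)=V'(P_1\otimes P_2\otimes P_3)V-\log\det(P_1\otimes P_2\otimes P_3)-h(P_1)-h(P_2)$$
over unit, time and outcome precision matrices. Since $h$ is scale invariant, $F$ depends only on the Kronecker product. We therefore normalize $\det P_1=\det P_2=1$.

Write $\hat P$ and $\hat R$ for the minimizing $P_1$ and $P_3$. For $g\in\mathbb R^{n\times K}$, let $g_{\rm top}$ denote its first $n_1$ rows, and define
$$\|g\|_*^2=\operatorname{tr}\big(g_{\rm top}'\hat P\,g_{\rm top}\hat R\big).$$
Define the $p\times p$ matrix $\hat\Psi$ by $\lambda'\hat\Psi\lambda=\|X\lambda\|_*^2$. The two imbalance measures are
$$q_T(\lambda)=\|b-X\lambda\|_*^2,\qquad q_U(\gamma)=\operatorname{tr}\big[(a-\mathbf X'\gamma)'\hat\Psi^{-1}(a-\mathbf X'\gamma)\hat R\big].$$
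The second is a generalized least squares version of the concatenated objective of Tian et al. (2023) and Sun et al. (2023). Let $\hat\lambda$ and $\hat\gamma$ be the minimizers, with minimum values $\hat q_T$ and $\hat q_U$. Our estimators of the effects and of $\sigma^2$ are
$$\hat\tau=\hat\tau(\hat\gamma,\hat\lambda),\qquad \hat\sigma^2=(\hat R^{-1})_{11}\,\hat q_U\,\hat q_T/n .$$

### 4.2 Estimation error

To *whiten* an array, apply $A^{-1}$, $B^{-1}$ and $\Gamma^{-1}$ along its three dimensions. Denote the blocks of the whitened $L$ by $(S,s_a,s_b,s_y)$. The whitened errors have blocks $(Z,z_a,z_b,z_y)$ with independent standard normal entries. We define $\mathbf S$ and $\mathbf Z$ as we did $\mathbf X$.

**Assumption 3.** *For a fixed $\kappa$, we have $\log\det(I_n+\mathbf S\mathbf S'/n)\le\kappa n$.*

This is a weak form of low rank. It allows $r$ factors with common loadings whenever $r\log(1+\|\mathbf S\|_{\rm op}^2/n)\le\kappa n$. Factors may be arbitrarily weak, and neither $r$ nor $\kappa$ needs to be known.

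Below, $c$ and $C$ are positive constants that depend only on $(K,\rho,\kappa)$ and may change from line to line. We take $n$ larger than a constant depending on $(K,\rho)$.

Lemma 1 in the Appendix shows that whitening divides both the estimation error and $\hat\sigma$ by $\sigma$. So we may analyze the procedure on whitened data, although the analyst cannot compute them. The central step is the following.

**Proposition 1.** *Suppose Assumptions 1–3 hold and the data are whitened. There is a linear map $\mathcal A:\mathbb R^{n\times K}\to\mathbb R^{p\times K}$, determined by $X$, such that for all $\gamma,\lambda$,*
$$\hat\tau_1=\hat\tau_1(\gamma,\lambda)-\big\langle a-\mathbf X'\gamma,\ \mathcal A(b-X\lambda)\big\rangle .$$
*Moreover, $\|\mathcal A\|_{\rm op}\le C/\sqrt n$ on an event $\mathcal E$, determined by $X$, with $\Pr(\mathcal E)\ge1-Ce^{-cn}$.*

The order $1/\sqrt n$ is what ordinary least squares would deliver if the covariances were known.

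### 4.3 Main result: Error bound

For weights in whitened coordinates, define
$$\eta_U^2=\|\gamma\|^2+\tfrac1n\|s_a-\mathbf S'\gamma\|^2,\qquad \eta_T^2=\|\lambda\|^2+\tfrac1n\|s_b-S\lambda\|^2 .$$
Each term adds the excess noise variance of the weights to the imbalance they leave in $L$. Let $\eta_0$ be the first coordinate of $s_y-s_b'\gamma-s_a'\lambda+(S\lambda)'\gamma$, which is the bias of these weights. Put
$$H=\inf_{\gamma,\lambda}\big\{1+\eta_U^2+\eta_T^2+n\,\eta_U^2\eta_T^2+\eta_0^2\big\}.$$

**Theorem 2.** *Under Assumptions 1–3, the estimator is almost surely well defined. For all $\Sigma,\Psi,\Omega$,*
$$\mathbb E\big[(\hat\tau_1-\tau_1)^2\,\mathbf 1_{\mathcal E}\big]\le C\sigma^2H,\qquad \Pr(\mathcal E)\ge1-Ce^{-cn}.$$
*If $L=0$, then $H=1$.*

Suppose that weights $\gamma,\lambda$ balance $L$ exactly. Then
$$H\le1+\|\gamma\|^2+\|\lambda\|^2+n\|\gamma\|^2\|\lambda\|^2 .$$
This is bounded if both norms are bounded and one of them is $O(n^{-1/2})$. It is also bounded if both squared norms are $O(r/n)$ with $r=O(\sqrt n)$. With i.i.d. errors, these norms are at most the ordinary Euclidean norms of the balancing weights.

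Theorems 1 and 2 together locate the threshold.

**Corollary 1.** *Fix $K$, let $L=0$, and let $n,p\to\infty$. There are estimators with $\tilde\tau_1-\tau_1=O_P(\sigma)$, uniformly over all parameters, if and only if*
$$\limsup\ \max(n/p,\,p/n)<K .$$

### 4.4 Inference

Let $z_\alpha$ be the $1-\alpha$ quantile of $|\hat\tau_1|/\hat\sigma$ when the differenced array has independent standard normal entries. It depends only on $(\alpha,n,p,K,\rho)$ and can be simulated.

**Theorem 3.** *Suppose Assumptions 1–3 hold.*

*(i) With probability at least $1-Ce^{-cn}$, we have $c\sigma^2\le\hat\sigma^2\le C\sigma^2H$.*

*(ii) If $L=0$, the interval $\hat\tau_1\pm z_\alpha\hat\sigma$ has coverage exactly $1-\alpha$ for all $\Sigma,\Psi,\Omega$. For $\alpha\ge Ce^{-cn}$, its length is at most $C\sigma/\sqrt\alpha$ with probability at least $1-Ce^{-cn}$.*

*(iii) If $H\le\bar H$, the interval $\hat\tau_1\pm C\sqrt{\bar H/\alpha}\;\hat\sigma$ has coverage at least $1-\alpha-Ce^{-cn}$.*

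Outside the condition of Corollary 1, no uniformly valid interval has length uniformly $O_P(\sigma)$, because its midpoint would contradict Theorem 1.

Our constants depend on $K$. For independent, standardized outcomes this dependence can be removed, so the threshold applies to panels of any shape.

**Corollary 2.** *Suppose Assumptions 1 and 2 hold, $L=0$, and $\Omega=I$ is known. After regrouping the outcomes, Theorems 2 and 3 hold with constants depending only on $\rho$, and with $\max(n,p)$ in place of $n$.*

### 4.5 Recommendations for empirical practice

**Count before fitting.** A panel with 38 donors and 19 pre-treatment periods has $n=37$ and $p=18$, so it needs three outcomes. The Flint study in Sun et al. (2023) has 54 donors, 8 pre-treatment periods and 4 outcomes, so $Kp=28<n=53$. Oracle-relative guarantees there require a smaller donor pool or restrictions on the dependence.

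**Choose outcomes with a shared dependence pattern.** Separability is the substantive assumption. The outcomes may be highly correlated, provided $\Omega$ is nonsingular. They do not need to be standardized or aligned in sign.

**Simulate the critical value.** Our constants are not optimized and may be large. When $L=0$, simulation gives the exact critical value, as well as the exact distribution of interval length relative to $\sigma$.

## 5 Conclusion

Multiple outcomes allow synthetic control to dispense with restrictions on the spatial and serial covariance matrices. Under Gaussian separable errors, this is possible exactly when the number of outcomes exceeds the aspect ratio of the panel.

Several questions remain. Our proofs use Gaussianity to separate the pilot block from the held-out data. Inference is exact only when $L=0$, and the constant in Theorem 3(iii) is not calibrated for practice. We have not determined the best dependence of the bound on $\rho$, or on $L$ when $H$ is large.

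# Appendix

## A Auxiliary lemmas and proofs

The weights and $\hat\sigma$ do not use $y$. Hence $\hat\tau-\tau$ equals the estimator evaluated at the untreated array, and we work with that array in Appendix A and in the proofs of the upper bounds.

### A.1 Reduction to whitened data

**Lemma 1.** *Let $\tilde Y$ be the whitened array, and suppose its pilot is unique. Then the pilot of $Y$ is unique, $\hat\tau_1(Y)=\sigma\hat\tau_1(\tilde Y)$, and $\hat\sigma(Y)=\sigma\hat\sigma(\tilde Y)$.*

*Proof.* Since $A$ and $B$ are lower triangular, the pilot block of $Y$ is that of $\tilde Y$ transformed by $\Gamma$ and by leading blocks $A_1,B_1$ of $A,B$. Replace $P_1$ by $A_1'^{-1}P_1A_1^{-1}$, and treat $P_2,P_3$ in the same way. This turns $G$ into $GA_1^{-1}$, so the two pilot objectives differ by a constant. Thus, for some scalars $\xi,\zeta>0$,
$$\hat P(Y)=\xi A_1'^{-1}\hat P(\tilde Y)A_1^{-1},\qquad \hat R(Y)=\zeta\,\Gamma'^{-1}\hat R(\tilde Y)\Gamma^{-1}.$$

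Write $w=(-\gamma',1)'$ and $v=(-\lambda',1)'$. The maps $w\mapsto A'w/\sigma_U$ and $v\mapsto B'v/\sigma_T$ are bijections of the vectors with last entry one. Under these maps, $q_T$ for $Y$ is $\xi\zeta\sigma_T^2$ times $q_T$ for $\tilde Y$. Also $\hat\Psi(Y)=\xi\zeta B_0\hat\Psi(\tilde Y)B_0'$, where $B_0$ is the leading $p\times p$ block of $B$. It follows that $q_U$ is multiplied by $\sigma_U^2/\xi$.

The minimizing weights therefore correspond, and $\hat\tau_1=\hat w'Y_1\hat v$ is multiplied by $\Gamma_{11}\sigma_U\sigma_T=\sigma$. Finally, $(\hat R^{-1})_{11}$ is multiplied by $\Omega_{11}/\zeta$, so $\hat\sigma^2$ is multiplied by $\sigma^2$. ∎

From here on, the data are whitened.

### A.2 Two probability bounds

We repeatedly use the following inequality, valid for $\xi\sim N(\mu,1)$, any $\mu$ and any $t\ge0$:
$$\mathbb E\,e^{-t\xi^2}\le(1+2t)^{-1/2}.\tag{1}$$

**Lemma 2.** *Let $M$ be a $d\times d'$ matrix of independent normal entries with unit variances and arbitrary means, where $d'\le(1-\delta)d$. With probability at least $1-e^{-d}$, its smallest singular value is at least $c_\delta\sqrt d$.*

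*Proof.* Fix a unit vector $v$. Then $1/(v'(M'M)^{-1}v)$ is the squared distance from $Mv$ to $M(v^\perp)$. Conditionally on the restriction of $M$ to $v^\perp$, this is noncentral $\chi^2$ with at least $\delta d$ degrees of freedom. By (1) with $t=1/\epsilon$, it falls below $\epsilon d$ with probability at most
$$e^d(1+2/\epsilon)^{-\delta d/2}\le(9e)^{-d},$$
for $\epsilon$ small enough in terms of $\delta$. Take a union bound over a $1/4$-net of the sphere with at most $9^d$ points. This gives $\|(M'M)^{-1}\|_{\rm op}\le2/(\epsilon d)$. ∎

For $x\in\mathbb R^d$, write $r(x)=\sum_{i<j}|x_i-x_j|$, and let $e^x$ be the diagonal matrix with entries $e^{x_i}$. A subscript $[j]$ denotes the leading $j\times j$ block. Since $\det(P^{-1})_{[j]}=\prod_{i\le j}G_{ii}^{-2}$, we have
$$h(P)=-2\sum_{j<d}\log\det(P^{-1})_{[j]}-(d-1)\log\det P.\tag{2}$$

The next lemma is a classical spherical function estimate, with its dependence on dimension made explicit. The beta integral in its proof is that of Gindikin and Karpelevich (see Helgason, 1984, Chapter IV).

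**Lemma 3.** *Let $U$ be a uniformly distributed $d\times d$ orthogonal matrix, and let $0<s<1$. Then*
$$\mathbb E\exp\{s\,h(Ue^xU')/4\}\le C_s^{d^2}\,e^{-s\,r(x)/4}.$$

*Proof.* We may order $x_1\le\dots\le x_d$. By the Cauchy–Binet formula,
$$\det(Ue^{-x}U')_{[j]}\ge e^{-x_1-\dots-x_j}(\det U_{[j]})^2 .$$
Substituting in (2) gives $e^{h/4}\le e^{-r(x)/4}\prod_{j<d}|\det U_{[j]}|^{-1}$.

Generate $U$ by applying Gram–Schmidt to the rows of a standard Gaussian matrix. For $j\ge i$, truncate all rows to their first $j$ coordinates, and let $D_{ij}$ be the distance from row $i$ to the span of the earlier rows. Then $|\det U_{[j]}|=\prod_{i\le j}D_{ij}/D_{id}$.

Given the earlier rows, $D_{ij}$ is the norm of the projection of row $i$ onto a subspace of dimension $j-i+1$. These subspaces are nested in $j$. Hence the ratios $\beta_{il}=D_{i,i+l-1}^2/D_{i,i+l}^2$ are independent $\mathrm{Beta}(l/2,1/2)$ variables, and
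$$\prod_{j<d}|\det U_{[j]}|=\prod_i\prod_{l=1}^{d-i}\beta_{il}^{\,l/2}.$$
Now
$$\mathbb E\,\beta_{il}^{-sl/2}=\frac{\mathrm B\big((1-s)l/2,\,1/2\big)}{\mathrm B(l/2,\,1/2)} .$$
This is finite for each $l$ and tends to $(1-s)^{-1/2}$, so it is bounded in $l$. There are fewer than $d^2$ factors. ∎

### A.3 Error bound for the pilot

**Lemma 4.** *Under Assumptions 1–3, $F$ almost surely has a unique normalized minimizer. With probability at least $1-Ce^{-cn}$,*
$$\operatorname{tr}|\log\hat P|\le Cn,\qquad cI\preceq\hat R\preceq CI .$$

*Proof.* Put $D=n_1p_1K$ and $\rho_1=2\rho/(1+\rho)<1$. Assumption 2 gives $\max(n_1,p_1)^2\le\rho_1D$. Let $x^1,x^2,x^3$ be the vectors of log-eigenvalues of $P_1,P_2,P_3$. Define
$$m_{ijk}=x^1_i+x^2_j+x^3_k,\qquad W=\sum_{ijk}|m_{ijk}| .$$

*Step 1: $W$ controls the eigenvalues.* For independent real variables $\xi,\zeta$ with independent copies $\xi',\zeta'$, the energy distance inequality states that
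$$\mathbb E|\xi-\xi'|+\mathbb E|\zeta-\zeta'|\le2\,\mathbb E|\xi-\zeta| .$$
Indeed, the gap is twice the squared $L^2$ distance between the two distribution functions.

Let $d_j$ be the mean absolute difference of two independent random coordinates of $x^j$. Take $\xi$ to be a random coordinate of $x^1$, and $-\zeta$ to be a random coordinate of $x^2$ plus $x^3_k$. Averaging over $k$ gives $d_1+d_2\le2W/D$. The same holds for the other two pairs. Therefore
$$r(x^1)+r(x^2)\le\rho_1W,\qquad r(x^3)\le K^2W/D.\tag{3}$$

Let $\mathcal P$ be the set of triples for which the averages of $x^1$ and $x^2$ lie in $[-1,0]$. On $\mathcal P$, the average of $x^3$ is at most $W/D+2$ in absolute value. Hence
$$\text{the mean absolute coordinate of each }x^j\text{ is at most }3W/D+2.\tag{4}$$

*Step 2: A first-moment bound.* On $d\times d$ positive definite matrices $Ue^xU'$, consider the measure
$$\prod_{i<j}2\sinh(|x_i-x_j|/2)\,dx\,dU,$$
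where $dU$ is the uniform probability measure. It is a multiple of $(\det P)^{-(d+1)/2}dP$, by Muirhead (1982, Theorem 3.2.17), so it is invariant under congruence. Its density is at most $e^{r(x)/2}$. Let $\nu$ be the product of the three such measures.

Choose $s\in[1/2,1)$ such that $12\delta:=s-(2-s)\rho_1>0$. Take $n$ large enough that $K^2/(2D)\le\delta$. In the eigenbasis of $P_1\otimes P_2\otimes P_3$, the entries of $V$ are independent normals with unit variance. Whatever their means, (1) gives
$$\mathbb E\,e^{-s(F+h(P_1)+h(P_2))/4}\le\prod_{ijk}\frac{e^{s\,m_{ijk}/4}}{(1+se^{m_{ijk}}/2)^{1/2}}\le2^De^{-sW/4}.$$

Define $J=\int_{\mathcal P}e^{\delta W-sF/4}\,d\nu$. Integrate over the eigenvectors with Lemma 3, and then apply (3):
$$\mathbb EJ\le C^D\!\int\exp\Big\{\delta W-\frac{sW}4+\frac{2-s}4\big(r(x^1)+r(x^2)\big)+\frac{r(x^3)}2\Big\}dx\le C^D\!\int e^{-\delta W}dx .$$
The integrals run over the log-eigenvalues of triples in $\mathcal P$. By (4), $\sum_j\|x^j\|_1\le9W+6D$ there. Hence $\mathbb EJ\le C^D$.

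*Step 3: A pointwise bound.* Fix a normalized triple $P^\circ$. Consider all triples with $e^{-1}P_j^\circ\preceq P_j\preceq P_j^\circ$ for $j=1,2,3$. They lie in $\mathcal P$. By invariance and Jensen's inequality, they have $\nu$-measure at least $e^{-n_1^2-p_1^2-K^2}\ge e^{-3D}$.

On this set, the quadratic term of $F$ is no larger than at $P^\circ$. Each ordered log-eigenvalue changes by at most one. So does each $\log G_{ii}^2$, because $G_{ii}^{-2}$ is a Schur complement in $P_j^{-1}$ and Schur complements are monotone. Thus $F\le F(P^\circ)+5D$ and $W\ge W(P^\circ)-3D$. It follows that, simultaneously for all normalized $P^\circ$,
$$\delta W(P^\circ)-sF(P^\circ)/4\le CD+\log J.\tag{5}$$

*Step 4: Existence and uniqueness.* Almost surely $J<\infty$. Then (4) and (5) show that $F$ has compact sublevel sets, so a minimizer exists.

Any two normalized triples lie on a normalized geodesic $t\mapsto(P_j^{1/2}e^{tM_j}P_j^{1/2})_j$, with symmetric $M_j$. Along it, the quadratic term is a nonnegative combination of exponentials in $t$. By Cauchy–Binet, so is each minor in (2). Log-determinants are linear in $t$. Hence $F$ is convex and real analytic in $t$. Two distinct minimizers would make $F$ constant on a whole geodesic line, which contradicts compactness.

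*Step 5: Comparison.* Let $\mathbf S_1$ be the pilot part of $\mathbf S$. Take $P_1=(I+\mathbf S_1\mathbf S_1'/n)^{-1}$, $P_2=I$ and $P_3=I$. This triple can be normalized without changing $F$.

The quadratic term is at most $2nn_1$ plus twice a $\chi^2_D$ variable. Assumption 3 gives $-\log\det P_1\le\kappa n$. Every $G_{ii}\le1$, so $-h(P_1)\le n_1\kappa n$. Therefore $\min F\le CD$ with probability at least $1-e^{-cD}$.

Markov's inequality gives $\log J\le CD$ with probability at least $1-e^{-D}$. By (5), $W\le CD$ at the minimizer. The claim now follows from (4), since $K$ is fixed. ∎

### A.4 Using the held-out donors and periods

Fix $\theta>0$ small enough in terms of $(K,\rho)$. Let $e=(1,0,\dots,0)'\in\mathbb R^K$, with entries $e_l$.

**Lemma 5.** *There is an event $\mathcal E$, determined by $X$ and of probability at least $1-Ce^{-cn}$, on which the following hold. The bounds of Lemma 4 are satisfied, and $\|\mathbf Z\|_{\rm op}\le C\sqrt n$. There is an orthogonal projection $\Pi$ on $\mathbb R^{n_1}$, determined by $X$, whose kernel has dimension at most $\theta n$, such that:*

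*(a) For all $g\in\mathbb R^{n\times K}$, $\|\Pi g_{\rm top}\|\le C\|g\|_*$. If $\Pi g_{\rm top}=g_{\rm top}$, then $\|g\|_*\le C\|g_{\rm top}\|$. For all $\lambda$, $\|\Pi(X\lambda)_{\rm top}\|\le C\sqrt n\|\lambda\|$.*

*(b) For all $u\in\mathbb R^{p\times K}$,*
$$\sqrt n\,\|u\|\le C\Big(\|\mathbf Xu\|+\sum_l\|\Pi(Xu_l)_{\rm top}\|\Big).$$

*(c) For all $g\in\mathbb R^{n\times K}$, there is a $u\in\mathbb R^{p\times K}$ with $\mathbf Xu=ge$ and $\sum_l\|Xu_l-e_lg\|_*\le C\|g\|$.*

*Proof.* We intersect finitely many events, each of probability at least $1-Ce^{-cn}$. The first two are the event of Lemma 4 and the standard Gaussian bound $\|\mathbf Z\|_{\rm op}\le C\sqrt n$.

(a) Let $M$ be a large constant. Let $\mathcal U\subset\mathbb R^n$ be spanned by the left singular vectors of $\mathbf S$ with singular value above $M\sqrt n$. By Assumption 3, $\dim\mathcal U\le\theta n/2$. After projecting off $\mathcal U$, the matrix $\mathbf X$ has operator norm at most $C\sqrt n$. The same is true of its first $n_1$ rows and of its remaining rows, after projecting off the corresponding coordinate restrictions $\mathcal U_{\rm top}$ and $\mathcal U_{\rm bot}$.

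By Lemma 4, at most $\theta n/2$ eigenvalues of $\hat P$ lie outside $[1/M,M]$. Let $\ker\Pi$ be spanned by their eigenvectors and $\mathcal U_{\rm top}$. All three statements in (a) follow. Note that $\Pi$ depends only on the pilot block and on the fixed array $S$.

(b) Since $p\le\rho_1Kn_1$, Lemma 2 shows that $\lambda\mapsto(X\lambda)_{\rm top}$ has smallest singular value at least $c\sqrt n$. The map $\lambda\mapsto\Pi(X\lambda)_{\rm top}$ differs from it by a map of rank at most $K\theta n$. It therefore has at most $K\theta n$ singular values below $c\sqrt n$. Let $\mathcal S\subset\mathbb R^p$ be spanned by the corresponding right singular vectors.

Write $u=u^\parallel+u^\perp$, with columns in $\mathcal S$ and $\mathcal S^\perp$ respectively. Then
$$\sqrt n\,\|u^\perp\|\le C\sum_l\|\Pi(Xu_l)_{\rm top}\|.\tag{6}$$

Let $\mathbf N$ be the last $n-n_1$ rows of $\mathbf X$, projected off $\mathcal U_{\rm bot}$. Then $\|\mathbf N\|_{\rm op}\le C\sqrt n$. The subspace $\mathcal S$ depends only on the first $n_1$ donors, so it is independent of $\mathbf N$. In orthonormal bases, the restriction of $\mathbf N$ to $\mathcal S^K$ is a shifted standard Gaussian matrix. It has at least $n-n_1-\theta n$ rows and at most $K^2\theta n$ columns. Lemma 2 applies conditionally and gives
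$$c\sqrt n\,\|u^\parallel\|\le\|\mathbf Nu^\parallel\|\le\|\mathbf Xu\|+C\sqrt n\,\|u^\perp\| .$$
Together with (6), this proves (b).

(c) Split $X$ into its first $p_1$ periods $X^{\rm old}$ and its remaining periods $X^{\rm new}$. Since $n\le\rho_1Kp_1$, Lemma 2 shows that $\mathbf X^{\rm old}$ has a right inverse of operator norm at most $C/\sqrt n$. Take the Moore–Penrose inverse. For $\xi\in\mathbb R^{n\times K}$, define the linear maps
$$v(\xi)=(\mathbf X^{\rm old})^+\xi e\in\mathbb R^{p_1\times K},\qquad f_l(\xi)=X^{\rm old}v_l(\xi)-e_l\xi .$$

Impose two sets of conditions on $\xi$:

- the columns of $\xi$ are orthogonal to $\mathcal U$;
- for each $l$, the columns of $f_l(\xi)_{\rm top}$ are orthogonal to $\ker\Pi$.

These are at most $2K^2\theta n$ linear conditions. They say that $\xi\perp\mathcal W$, for a subspace $\mathcal W$ determined by $X^{\rm old}$. Let $\Pi_{\mathcal W}$ be the projection onto $\mathcal W$.

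Given $X^{\rm old}$, the map $\omega\mapsto\Pi_{\mathcal W}X^{\rm new}\omega$ is a shifted standard Gaussian matrix. It has at most $2K^2\theta n$ rows and has $p-p_1$ columns. By Lemma 2 applied to its transpose, it has a right inverse of operator norm at most $C/\sqrt n$. So for every $g$ there is an $\omega$ with
$$\xi:=g-X^{\rm new}\omega\ \perp\ \mathcal W,\qquad \|\omega\|\le C\|g\|/\sqrt n .$$
Projecting off $\mathcal U$ leaves $\xi$ unchanged. Hence $\|\xi\|\le\|g\|+C\sqrt n\|\omega\|\le C\|g\|$.

Form $u_l$ by stacking $v_l(\xi)$ above $e_l\omega$. Then $\mathbf Xu=\xi e+(X^{\rm new}\omega)e=ge$, and $Xu_l-e_lg=f_l(\xi)$. The top rows of $f_l(\xi)$ are fixed by $\Pi$, so (a) gives
$$\|f_l(\xi)\|_*\le C\|\Pi f_l(\xi)_{\rm top}\|\le C\big(\sqrt n\|v(\xi)\|+\|\xi\|\big)\le C\|g\|.\qquad∎$$

## B Proofs of main results

**Proof of Theorem 1.** We adapt the usual Bayesian lower bound for random-design regression (see Mourtada, 2022).

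Let $\Psi=I$, and let the entries of $X$ and $b$ be independent standard normals. Let $a=\mathbf X'\gamma+z_a$ and $y(0)=b'\gamma+z_y$. For every $\gamma$, this is an instance of the model with $\sigma=1$. Give $\gamma$ the prior $N(0,s^2I)$.

Give the fixed effects and $\tau$ independent Gaussian priors whose variances tend to infinity. The joint law then approaches, in total variation, a law under which $y$ and the reference row and column are independent of $(X,a,b,y(0))$. Since $\tilde\tau_1-\tau_1=y_1(0)-(y_1-\tilde\tau_1)$, it suffices to consider randomized predictors of $y_1(0)$ based on $(X,a,b)$.

Given these data, $y_1(0)$ is normal with variance
$$v_s=1+b_1'(\mathbf X\mathbf X'+s^{-2}I)^{-1}b_1 .$$
The function $t\mapsto2\Phi(r\sqrt t)-1$ is concave. So any predictor falls within $r$ of $y_1(0)$ with probability at most
$$\mathbb E\big[2\Phi(rv_s^{-1/2})-1\big]\le2\Phi\Big(r\sqrt{\mathbb Ev_s^{-1}}\Big)-1 .$$

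Let $s\to\infty$. If $n>Kp$, then $v_s\to\infty$ almost surely. Otherwise the limit of $v_s$ is distributed as $1+\chi^2_n/\chi^2_{Kp-n+1}$, with independent numerator and denominator. Its reciprocal is a beta variable with mean $1-n/(Kp+1)$. Exchanging the roles of units and periods gives the other term in $\Delta$. ∎

**Proof of Proposition 1.** Almost surely $\hat\Psi$ is positive definite and $\mathbf X$ has full row rank, because $p<Kn_1$ and $n<Kp$. With Lemma 4, this shows that the estimator is well defined. Put $\|u\|_\circ^2=\operatorname{tr}(u'\hat\Psi u\hat R^{-1})$. On $\mathcal E$,
$$c\sum_l\|Xu_l\|_*^2\le\|u\|_\circ^2\le C\sum_l\|Xu_l\|_*^2.\tag{7}$$

By the generalized least squares formula, for every $f\in\mathbb R^n$ we have $\hat\gamma'f=\langle a,\delta\rangle$, where $\delta$ minimizes $\|\delta\|_\circ$ subject to $\mathbf X\delta=f$. Apply this with $f=(b-X\hat\lambda)e$. We obtain $\hat\tau_1=y_1-\langle a,\mathcal Ab\rangle$, where
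$$\mathcal Ab=\arg\min\big\{\|u-\hat\lambda e'\|_\circ:\ \mathbf Xu=be\big\}.$$
Since $\hat\lambda$ is linear in $b$, so is $\mathcal Ab$. By construction,
$$\mathbf X(\mathcal Ab)=be,\qquad \mathcal A(X\lambda)=\lambda e' .$$
Substituting $a=\mathbf X'\gamma+(a-\mathbf X'\gamma)$ and $b=X\lambda+(b-X\lambda)$ gives the stated identity.

For the norm bound, fix any $b$ and let $u=\mathcal Ab$. Let $u^\circ$ be the vector supplied by Lemma 5(c) with $g=b$. The normal equations for $\hat\lambda$ give, for every $v\in\mathbb R^{p\times K}$,
$$\sum_l\|Xv_l-e_lb\|_*^2=\sum_l\|X(v_l-e_l\hat\lambda)\|_*^2+\hat q_T .$$
Since $u^\circ$ is feasible, the minimality of $u$ and (7) imply
$$\sum_l\|Xu_l-e_lb\|_*^2\le C\sum_l\|Xu_l^\circ-e_lb\|_*^2\le C\|b\|^2 .$$
By Lemma 5(a), $\|\Pi(Xu_l)_{\rm top}\|\le C\|b\|$ for every $l$. Also $\|\mathbf Xu\|\le\|b\|$. Lemma 5(b) now gives $\sqrt n\|u\|\le C\|b\|$. ∎

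**Proof of Theorem 2.** By Lemma 1 we may assume that the data are whitened, so that $\sigma=1$. Fix $\gamma$ and $\lambda$. The error of $\hat\tau_1(\gamma,\lambda)$ has mean $\eta_0$ and variance $(1+\|\gamma\|^2)(1+\|\lambda\|^2)$.

Write $a-\mathbf X'\gamma=z_a+\delta_a$ and $b-X\lambda=z_b+\delta_b$, where
$$\delta_a=s_a-\mathbf S'\gamma-\mathbf Z'\gamma,\qquad \delta_b=s_b-S\lambda-Z\lambda .$$
These two terms are determined by $X$. On $\mathcal E$ they satisfy $\|\delta_a\|\le C\sqrt n\,\eta_U$ and $\|\delta_b\|\le C\sqrt n\,\eta_T$.

The arrays $z_a$ and $z_b$ are independent of each other and of $X$. Therefore
$$\mathbb E\big[\langle z_a+\delta_a,\mathcal A(z_b+\delta_b)\rangle^2\mid X\big]=\|\mathcal A\|_F^2+\|\mathcal A'\delta_a\|^2+\|\mathcal A\delta_b\|^2+\langle\delta_a,\mathcal A\delta_b\rangle^2 .$$
On $\mathcal E$, Proposition 1 bounds this by $C(1+\eta_U^2+\eta_T^2+n\eta_U^2\eta_T^2)$, using $\|\mathcal A\|_F^2\le nK\|\mathcal A\|_{\rm op}^2$. Combine the two terms of the identity in Proposition 1, and take the infimum over $\gamma,\lambda$. If $L=0$, the choice $\gamma=0$, $\lambda=0$ gives $H=1$. ∎

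**Proof of Theorem 3.** (i) Work with whitened data on $\mathcal E$, and condition on $X$. Choose $\gamma,\lambda$ that attain the infimum defining $H$ within a factor of two. With probability at least $1-Ce^{-cn}$,
$$\|a-\mathbf X'\gamma\|^2\le Cn(1+\eta_U^2),\qquad \|b-X\lambda\|^2\le Cn(1+\eta_T^2).$$

*The time imbalance.* Apply Lemma 5(c) with $g=b-X\lambda$ and keep the term $l=1$. This gives $\hat q_T\le Cn(1+\eta_T^2)$. By Lemma 5(a),
$$\hat q_T\ge c\min_{\tilde\lambda}\|\Pi(b-X\tilde\lambda)_{\rm top}\|^2 .$$
The minimum is noncentral $\chi^2$ with at least $K(n_1-\theta n)-p\ge cn$ degrees of freedom. By Lemma 2 with $d'=1$, $\hat q_T\ge cn$ with probability at least $1-e^{-cn}$.

*The unit imbalance.* By least squares duality,
$$\hat q_U=\max\big\{\langle a,u\rangle^2/\|u\|_\circ^2:\ \mathbf Xu=0,\ u\ne0\big\}.$$
For such $u$ we have $\langle a,u\rangle=\langle a-\mathbf X'\gamma,u\rangle$. By (7) and Lemma 5(a) and (b), we also have $\|u\|_\circ^2\ge cn\|u\|^2$. Hence $\hat q_U\le C(1+\eta_U^2)$.

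For the lower bound, restrict further to those $u$ for which every $(Xu_l)_{\rm top}$ is fixed by $\Pi$. They form a subspace of dimension at least $Kp-n-K^2\theta n\ge cn$. On it, (7) and Lemma 5(a) give $\|u\|_\circ^2\le Cn\|u\|^2$. The projection of $a$ onto this subspace has squared norm at least $cn$ with probability at least $1-e^{-cn}$. Thus $\hat q_U\ge c$.

Since $c\le(\hat R^{-1})_{11}\le C$, we conclude that
$$c\le\hat\sigma^2\le C(1+\eta_U^2)(1+\eta_T^2)\le CH .$$

(ii) When $L=0$, the whitened array is standard normal. By Lemma 1, $(\hat\tau_1-\tau_1)/\hat\sigma$ has the distribution that defines $z_\alpha$. This distribution is continuous: $\hat\sigma>0$ almost surely, and $y_1(0)$ is Gaussian given $(X,a,b)$. So the coverage is exact. Theorem 2, part (i) and Markov's inequality give $z_\alpha\le C/\sqrt\alpha$ for $\alpha\ge Ce^{-cn}$. The length bound then follows from (i).

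(iii) Combine Theorem 2, Markov's inequality and the lower bound in (i). ∎

**Proof of Corollary 1.** If the condition holds, Assumption 2 holds eventually for some $\rho<1$, and Theorem 2 applies. If it fails, $\Delta\to0$ along a subsequence, and Theorem 1 applies. ∎

**Proof of Corollary 2.** By transposition we may assume $n\ge p$. If $K$ is below a constant depending on $\rho$, apply the theorems directly. Otherwise set
$$\rho'=\max\{5/6,\,(1+\rho)/2\},\qquad J=\lceil n/(2\rho'p)\rceil .$$
Then $2J\le(\rho/\rho')K+2\le K$. Also $n\le2\rho'Jp$ and $Jp\le8n/5\le2\rho'n$.

Form two disjoint groups of $J$ outcomes, with outcome 1 first in the first group. Within each group, concatenate the pre-treatment periods and keep only the post-treatment period of the first outcome. The result is an array with two independent outcomes, $n$ donors and $Jp$ pre-treatment periods. Up to ordering, its time covariance is a principal submatrix of $I_J\otimes\Psi$, and its oracle error is still $\sigma$. It satisfies Assumption 2 with $K=2$ and $\rho'$, so Theorems 2 and 3 apply. ∎
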